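# Quantum geometry and the ground state of kagome flat band bosons

Claude

*Autonomous unpublished manuscript*

**Abstract.** The speed of sound and the depletion of a flat band Bose-Einstein condensate have been related to quantum geometry by expanding around an assumed condensate. On the kagome lattice, exponentially many condensates share the lowest mean-field energy, and the choice of the Dirac point among them has rested on numerical sampling. We prove that at weak coupling the zero-point energy of any competitor exceeds that of the Dirac-point condensate by an amount proportional to the length of its domain walls. The proof uses a reflection positivity that emerges in the flat band limit. We then treat the full Bose-Hubbard Hamiltonian. As the filling grows, its exact ground state condenses locally at the Dirac points, and its energy and its spectral function at non-zero frequency converge to those of Bogoliubov theory. No restriction is placed on how fast the volume grows. The quantum distance thus determines the dispersion and the spectral weights of the interacting system, with no assumption of condensation.

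## I. Introduction

In a flat band the kinetic energy does not distinguish between states, and interaction effects are controlled by the geometry of the Bloch functions [1]. For bosons, Julku, Bruun and Törmä [2,3] found two simple relations, with the kagome lattice as their main example. The lowest excitation energy is proportional to a quantum distance $D(\mathbf q)$, so that the quantum metric sets the speed of sound. The occupation of a non-condensed mode tends to $(1-D)/2D$ at weak coupling. Later work has added interband corrections [4,5], stability conditions [6,7] and a variational treatment with Gaussian states [8].

These relations rely on two premises: that the bosons condense in a given Bloch state, and that the Hamiltonian may be truncated at second order around it. Neither is evident on the kagome lattice. The mean-field energy is minimized by every three-coloring of the lattice [9]. There are exponentially many of these [10], and all of them pass the Bogoliubov stability test [7].

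You, Chen, Sun and Zhai [9] computed the zero-point energies of 4000 random colorings of a 240-site cluster. None was below that of the Dirac-point, or $\sqrt3\times\sqrt3$, state, and Refs. [2,3,6] build on this observation. The outcome is not fixed by a general rule, since quantum fluctuations favor a different coloring in the kagome XY antiferromagnet [11]. We therefore ask *whether the true ground state is the Dirac-point condensate, and whether its excitations obey the geometric relations*.

Here we answer both questions at large filling and weak coupling. We use the chessboard estimate [12], which has been applied to classical order by disorder [13], in a manner close to Lieb's solution of the fermionic flux phase problem [14]. The passage to the many-body problem uses a form of Melin's inequality [15], whose role in quantum selection was developed by Deleporte [16]. That principle says that the smallest zero-point energy wins, but it does not identify the winner. Derivations of the Bogoliubov spectrum for mean-field gases [17,18] concern a unique condensate in a fixed or slowly growing volume, and do not cover an extensive degeneracy.

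Our results are the following. 1) The two Dirac-point states are the only minimizers of the zero-point energy among all colorings, and domain walls have a positive tension, Eq. (7). 2) The exact ground state has the energy and the local correlations of these condensates, Eqs. (17) and (18). 3) Its spectral function concentrates at the energies $\pm D(\mathbf q)$ with weights $(1\pm D)/2D$, Eq. (26). In the last two statements the thermodynamic limit may be taken first.

## II. Theoretical framework of the kagome flat band and its condensates

We place the kagome sites at the midpoints of the edges of a triangular lattice. Let $\mathbf a_1=(1,0)$ and $\mathbf a_{2,3}=(-1/2,\pm\sqrt3/2)$. The site $i=(\mathbf x,\alpha)$ is the edge directed from the vertex $\mathbf x$ to $\mathbf x+\mathbf a_\alpha$. The edges of each face $\triangle$ form a directed cycle and are the corners of a kagome triangle. Reflections in lattice lines preserve the directions of the edges. We use a torus of $N=L^2$ unit cells, with $L$ divisible by three.

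Consider the Bose-Hubbard model with hopping $t>0$, repulsion $U>0$ and chemical potential $\mu=-2t+U(\nu-1/2)$. We measure energies in units of $U\nu$ and put $\lambda=U\nu/t$. Up to a constant,

$$
H=\frac1\lambda\sum_\triangle b_\triangle^\dagger b_\triangle+\frac12\sum_i\xi_i^2,\qquad b_\triangle=\sum_{i\in\triangle}c_i,\qquad \xi_i=\frac{n_i-\nu}{\sqrt\nu},\tag{1}
$$

where $n_i=c_i^\dagger c_i$. To leading order, $\nu$ is the filling per site.

Write $\sum_\triangle b_\triangle^\dagger b_\triangle=c^\dagger hc$. The flat band is the kernel of $h$, that is, the space of functions that sum to zero on every triangle. We call its projector $P$. The flat band contains all gradients $(\nabla\varphi)_{\mathbf x\alpha}=\varphi(\mathbf x+\mathbf a_\alpha)-\varphi(\mathbf x)$. With $k_\alpha=\mathbf k\cdot\mathbf a_\alpha$, its Bloch function is therefore

$$
u_\alpha(\mathbf k)=\frac{2\sin(k_\alpha/2)}{\sqrt{\Lambda(\mathbf k)}},\qquad \Lambda(\mathbf k)=4\sum_\alpha\sin^2\frac{k_\alpha}{2}.\tag{2}
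$$

The other two bands of $h$ are $3\pm\sqrt{9-\Lambda}$. The quantum distance around the Dirac point $\mathbf K=(4\pi/3,0)$ is

$$
D(\mathbf q)=\sqrt{1-\beta(\mathbf q)^2},\qquad \beta(\mathbf q)=\langle u(\mathbf K+\mathbf q)|u(\mathbf K-\mathbf q)\rangle .\tag{3}
$$

Substituting $c_i\to\sqrt\nu\,\psi_i$ in Eq. (1) gives zero exactly when $h\psi=0$ and all $|\psi_i|=1$. We call such a $\psi$ a *coloring*. Up to a global phase, it assigns the three cube roots of unity to the corners of every triangle. Equivalently, it is a folding of the triangular lattice [7,19]. The Dirac-point condensates are $\psi_K(\mathbf x,\alpha)=e^{i\mathbf K\cdot\mathbf x}$ and its conjugate $\bar\psi_K$. Both are invariant under reflection in every lattice line.

On a single triangle, any coloring equals a phase times $\psi_K$ or a phase times $\bar\psi_K$. We give the triangle the sign $+$ or $-$ accordingly. A site whose two triangles have opposite signs is a *wall site*. We denote the number of wall sites by $N_w(\psi)$ and their number per unit cell by $\rho$. Up to a global phase, $\psi_K$ and $\bar\psi_K$ are the only colorings without wall sites.

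Putting $c=\sqrt\nu\,\psi+d$ and keeping the quadratic terms gives the Bogoliubov Hamiltonian

$$
H_\psi=\frac1\lambda d^\dagger hd+\frac12\sum_i(\bar\psi_id_i+\psi_id_i^\dagger)^2 .\tag{4}
$$

Its frequencies $E_j\ge0$ are obtained from the eigenvalues $\pm E_j$ of

$$
B_\psi=\begin{pmatrix}h/\lambda+1&\psi^2\\-\bar\psi^2&-h/\lambda-1\end{pmatrix},\tag{5}
$$

where functions on the sites act as diagonal matrices. Since $\operatorname{Tr}h=6N$, the zero-point energy is

$$
E(\psi)=\frac12\sum_{j=1}^{3N}E_j-\frac{3N}{\lambda}.\tag{6}
$$

Below, a bar on a matrix means entrywise conjugation, and $\int_{\mathbf q}$ is the average over the Brillouin zone. The letters $c$ and $C$ denote positive constants that do not depend on the coloring, on $L$ or on $\nu$.

## III. Zero-point energy in the weak-coupling regime

Our first result is the following. *There are constants $\gamma>0$, $\lambda_0>0$ and $L_0$ such that, for $0<\lambda\le\lambda_0$, $L\ge L_0$ and every coloring $\psi$,*

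$$
\gamma N_w(\psi)\le E(\psi)-E(\psi_K)\le2\sqrt2\,N_w(\psi).\tag{7}
$$

The rest of this section proves it, using estimates derived in Appendices A and B.

### A. Relation to the quantum distance

For $\omega>0$ define

$$
s=\frac1{1+\omega^2},\qquad \zeta=\lambda(1-i\omega),\qquad R=\zeta(h+\zeta)^{-1}.
$$

The matrix $R$ is symmetric, and $\|R\|\le1$ because $\operatorname{Re}\zeta>0$. Evaluating the determinant of $B_\psi-i\omega$ by blocks gives

$$
\prod_j(E_j^2+\omega^2)=|\det(h/\lambda+1-i\omega)|^2e^{-F_\psi},
$$

where

$$
F_\psi=-\ln\det(1-sR\psi^2\bar R\bar\psi^2)=\sum_{m\ge1}\frac{s^m}{m}T_m,\qquad T_m=\operatorname{Tr}(R\psi^2\bar R\bar\psi^2)^m.\tag{8}
$$

The $T_m$ are real by cyclicity of the trace. The identity $\int_0^\infty\ln\frac{a^2+\omega^2}{b^2+\omega^2}\,d\omega=\pi(a-b)$, for $a,b\ge0$, then yields

$$
E(\psi)=\frac{3N}2-\frac1{2\pi}\int_0^\infty F_\psi\,d\omega .\tag{9}
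$$

As $\lambda\to0$ we have $R\to P$, and

$$
E(\psi)\to\frac{3N}2-\frac12\sum_j(1-D_j),\qquad D_j=\sqrt{1-\beta_j^2}.\tag{10}
$$

Here $\beta_j$ are the singular values of $P\psi^2P$ on the flat band. Multiplication by $\psi_K^2$ shifts the momentum from $-\mathbf K+\mathbf q$ to $\mathbf K+\mathbf q$, so for $\psi_K$ the $D_j$ are the distances (3). The $D_j$ thus extend the quantum distance to condensates without translation symmetry. Equation (7) implies that the Dirac point minimizes their sum.

We use $\delta$ for the difference between the values of a quantity at $\psi$ and at $\psi_K$. Regard $s$ as a complex variable with $|s|<1$, independent of $\zeta$. Appendix A shows that

$$
|\operatorname{Re}\delta F|\le4N_w\ln\frac{1+|s|}{1-|s|},\qquad \frac{|\delta T_m|}{m}\le C_rN_wr^{-m}\quad(0<r<1).\tag{11}
$$

Inserting the first bound in Eq. (9) gives the upper bound in Eq. (7).

For a periodic function $\chi$ on the infinite lattice, let $t_m(\chi)$ be the trace per unit cell of $(P\chi P\bar\chi)^m$. We extend a coloring of the torus periodically and put $\delta t_m=t_m(\psi^2)-t_m(\psi_K^2)$. Appendix A also shows that, uniformly in the coloring,

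$$
|\delta T_m-N\delta t_m|\le\epsilon_m(L,\zeta)\,N_w,\qquad \epsilon_m\to0\ \text{ as }L\to\infty,\ \zeta\to0 .\tag{12}
$$

In particular, $|\delta t_m|/m\le C_r\rho\,r^{-m}$ for every periodic coloring.

### B. Reflection positivity

For periodic $\chi$ with $\max|\chi_i|<1$, define $\Phi(\chi)=\sum_mt_m(\chi)/m$. Because $P$ is real, $\Phi$ can be represented by a classical model with positive weights.

Take a rectangular torus with periods $L'\mathbf a_1$ and $L'(\mathbf a_2-\mathbf a_3)$, where $L'$ is a multiple of the period of $\chi$. For a complex field $\varphi$ on its vertices, let

$$
Z(\chi)=\int\mathcal D\varphi\,\exp\Big\{-\sum_i\Big[|(\nabla\varphi)_i|^2+\operatorname{Re}\big(\bar\chi_i(\nabla\varphi)_i^2\big)\Big]\Big\}.\tag{13}
$$

The field is set to zero at one vertex, and the choice of that vertex does not affect $Z$.

Let $P'$ be the projector onto gradients, which is $P$ without its $\mathbf k=0$ term. A unitary change of variables (the Takagi factorization) diagonalizes the symmetric form $P'\bar\chi P'$ with non-negative entries $\beta_j$. Hence $Z(\chi)/Z(0)=\prod_j(1-\beta_j^2)^{-1/2}$. By the convergence of traces shown in Appendix A, $\Phi(\chi)$ is the limit of $2\ln[Z(\chi)/Z(0)]$ per unit cell as $L'\to\infty$.

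Reflection in a horizontal lattice line fixes two lattice lines, which cut the torus into halves. No edge crosses these lines. We pin a vertex on one of them and integrate over the interior of each half. The Cauchy-Schwarz inequality for the remaining integral gives

$$
Z(\chi)^2\le Z(\chi^+)Z(\chi^-),
$$

where $\chi^\pm$ consists of one half of $\chi$ together with its mirror image.

Let $S$ be a strip between two neighboring lines, including its boundary. Let $\chi^S$ be the function generated from $\chi|_S$ by repeated reflection, and let $\langle\cdot\rangle_S$ be the average over strips. The quantity $\mathcal G(\chi)=\ln Z(\chi)-\langle\ln Z(\chi^S)\rangle_S$ obeys $2\mathcal G(\chi)\le\mathcal G(\chi^+)+\mathcal G(\chi^-)$.

Following Ref. [12], maximize $\mathcal G$ over the finitely many functions whose values lie in the range of $\chi$. Both reflections of a maximizer are again maximizers. Reflecting at the end of a run of mutually mirrored strips doubles the run, until it fills the torus. Thus some maximizer is generated by a single strip, and for it $\mathcal G=0$. It follows that $\mathcal G\le0$. Letting $L'\to\infty$ gives

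$$
\Phi(\chi)\le\langle\Phi(\chi^S)\rangle_S .\tag{14}
$$

This inequality no longer refers to a torus. By rotation symmetry it holds for strips in each of the three lattice directions.

If $\psi$ is a periodic coloring, so is $\psi^S$. Reflections preserve the signs of the triangles, because $\psi_K$ is reflection invariant. The sites on the boundary of $S$ therefore cease to be wall sites, while the interior sites keep their status. Each site lies on a strip boundary for exactly one of the three directions. Averaged over strips and directions, the wall density of $\psi^S$ is thus $2\rho/3$.

Now apply Eq. (14) to $\chi=\sqrt s\,\psi^2$ and iterate $n$ times. The bound on $\delta t_m$ gives

$$
\Phi(\sqrt s\,\psi^2)-\Phi(\sqrt s\,\psi_K^2)\le C_s(2/3)^n\rho .
$$

Letting $n\to\infty$, we obtain

$$
f_\psi(s)\equiv\sum_m\frac{s^m}{m}\,\delta t_m\le0\qquad(0\le s<1).\tag{15}
$$

### C. Energy of the domain walls

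Strict inequality is needed only for the first term of the series. Appendix B proves that

$$
\delta t_1\le-c\rho .\tag{16}
$$

For $s\le1/2$ the remaining terms are bounded by $C\rho s^2$. There is therefore an $s_0>0$, independent of $\psi$, such that $f_\psi(s)\le-c\rho s/2$ for $s\le s_0$. Together with Eq. (15), this gives a constant $c_1>0$ with

$$
\int_{\omega_1}^{\omega_2}f_\psi\big(s(\omega)\big)\,d\omega\le-c_1\rho
$$

for all sufficiently small $\omega_1>0$ and sufficiently large $\omega_2$.

By the first bound in Eq. (11), we can fix $\omega_1$ and $\omega_2$ so that frequencies outside this interval contribute at most $c_1N_w/4$ to $\int\delta F\,d\omega$. This choice works for all $L$ and $\lambda$.

Inside the interval, $s$ stays away from one, and $\zeta\to0$ uniformly as $\lambda\to0$. The second bound in Eq. (11) controls the tail of the series (8), and Eq. (12) controls the finitely many other terms. For large $L$ and small $\lambda$, the integral of $|\delta F-Nf_\psi|$ over the interval is therefore at most $c_1N_w/4$.

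Hence $\int_0^\infty\delta F\,d\omega\le-c_1N_w/2$. Equation (9) gives the lower bound in Eq. (7), with $\gamma=c_1/4\pi$.

## IV. Condensation in the exact ground state

We now return to the full Hamiltonian (1). Let $E_0$ be its lowest eigenvalue in Fock space, and let $\langle\cdot\rangle$ be the zero-temperature state, the equal mixture of all ground states. This state is invariant under translations, global phase rotations and complex conjugation.

*Fix $0<\lambda\le\lambda_0$ and let $\nu\to\infty$, with $L\ge L_0$ either fixed or tending to infinity at an arbitrary rate. Then*

$$
\frac{E_0-E(\psi_K)}{N}\to0,\tag{17}
$$

*and, for any two fixed sites,*

$$
\frac1\nu\langle c^\dagger_{\mathbf x\alpha}c_{\mathbf x'\alpha'}\rangle\to\cos\big[\mathbf K\cdot(\mathbf x-\mathbf x')\big].\tag{18}
$$

For fixed $L$, the fraction of particles in the two Bloch states at $\pm\mathbf K$ thus tends to one. For $L\to\infty$, the same holds for the fraction in any fixed neighborhood of $\pm\mathbf K$.

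To prove this, consider the coherent-state (Husimi) distribution of the amplitudes $\hat\phi_i=c_i/\sqrt\nu$. Appendix C shows that, along a subsequence, it converges with all its local moments to a translation-invariant probability measure $\mathbb P$ on colorings. We must show that $\mathbb P$ has no wall sites.

Collect the Hermitian operators $\xi_i$, $(b_\triangle+b_\triangle^\dagger)/\sqrt{2\lambda}$ and $i(b_\triangle^\dagger-b_\triangle)/\sqrt{2\lambda}$ into a list $X_a$. Then

$$
H=\frac12\sum_aX_a^2-\frac{3N}\lambda,\qquad [X_a,X_b]=\Omega_{ab}(\hat\phi).\tag{19}
$$

Since $[b_\triangle,\xi_i]=\hat\phi_i$ for $i\in\triangle$, the matrix $\Omega$ is affine in the amplitudes and their conjugates. For numerical amplitudes it is Hermitian, antisymmetric and of finite range.

Linearize the $X_a$ around a coloring and write $X=Y(d,d^\dagger)^T$. With $\sigma_z$ acting in particle-hole space, $\Omega(\psi)=Y\sigma_zY^\dagger$ and $B_\psi=\sigma_zY^\dagger Y$. These matrices have the same non-zero eigenvalues. In terms of the trace norm,

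$$
\tfrac14\|\Omega(\psi)\|_1=E(\psi)+3N/\lambda .
$$

For any fixed finite set $T$ of the $X_a$, with corresponding submatrix $\Omega_T$, Appendix D proves the uncertainty inequality

$$
\liminf_{\nu\to\infty}\frac12\sum_{a\in T}\langle X_a^2\rangle\ge\frac14\int\|\Omega_T(\psi)\|_1\,d\mathbb P(\psi).\tag{20}
$$

Let $\bar\rho$ be the mean wall density under $\mathbb P$. For fixed $L$ we take $T$ to be the whole torus, and Eq. (7) gives

$$
\liminf\frac{E_0-E(\psi_K)}N\ge\gamma\bar\rho .\tag{21}
$$

For $L\to\infty$, let $T$ contain the operators belonging to an equilateral lattice triangle of side $\ell$, with $3\ell\ge L_0$. Such a triangle covers $\ell^2/2$ unit cells. By translation invariance and the bounds on $\langle X_a^2\rangle$ in Appendix C,

$$
\frac12\sum_{a\in T}\langle X_a^2\rangle=\frac{\ell^2}2\Big(\frac{E_0}N+\frac3\lambda\Big)+O(\ell).
$$

Reflecting $\psi|_T$ repeatedly in the sides of the triangle produces a coloring $\tilde\psi$ of the torus of side $3\ell$, made of 18 copies of $T$. Only $O(\ell)$ bounded matrix elements involve the boundaries of the copies. Thus $\|\Omega(\tilde\psi)\|_1\le18\|\Omega_T(\psi)\|_1+O(\ell)$. Applying Eq. (7) to $\tilde\psi$ gives

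$$
\frac14\|\Omega_T(\psi)\|_1\ge\frac{\ell^2}2\Big(e_{3\ell}+\frac3\lambda\Big)+\gamma N_w(\psi|_T)-O(\ell),
$$

where $e_L=E(\psi_K)/L^2$ on the torus of side $L$. The $e_L$ are Riemann sums of a continuous function and converge. Inserting both estimates in Eq. (20) and letting $\ell\to\infty$ proves Eq. (21) in this case too.

A Gaussian trial state gives $\limsup[E_0-E(\psi_K)]/N\le0$ (Appendix D). Therefore $\bar\rho=0$, and Eq. (17) holds. By symmetry, $\mathbb P$ is the equal mixture of $\psi_K$ and $\bar\psi_K$ with a uniformly distributed global phase. This limit does not depend on the subsequence, which proves Eq. (18).

Letting $L,\nu\to\infty$ and then $\lambda\to0$, Eqs. (9) and (17) also give the exact ground state energy in geometric form:

$$
\frac{E_0}{N}\to1+\frac12\int_{\mathbf q}D(\mathbf q).
$$

The limit may be taken inside the frequency integral because $|F_\psi|\le-3N\ln(1-s)$.

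## V. Speed of sound and excitation density

The exact one-particle spectral function is

$$
A(\mathbf k,E)=\sum_\alpha\Big[\langle c_{\mathbf k\alpha}\,\delta(E-H+E_0)\,c^\dagger_{\mathbf k\alpha}\rangle-\langle c^\dagger_{\mathbf k\alpha}\,\delta(E+H-E_0)\,c_{\mathbf k\alpha}\rangle\Big].\tag{22}
$$

The product $EA$ is a positive measure. Let $B(\mathbf q)$ be the $6\times6$ Bloch matrix of $B_{\psi_K}$ that couples $\mathbf K+\mathbf q$ to $\mathbf K-\mathbf q$. The Bogoliubov spectral function $A_K$ is determined at $E\ne0$ by

$$
\int E^pA_K(\mathbf K+\mathbf q,E)\,dE=\operatorname{tr}[B(\mathbf q)^p]_{11},\qquad p\ge1,
$$

where the subscript selects the particle block. Since $B^p=\sigma_zY^\dagger\Omega^{p-1}Y$, the measure $EA_K$ is positive and has bounded support.

*Under the conditions of Sec. IV, for every bounded continuous $G(\mathbf k,E)$ that vanishes near $E=0$,*

$$
\frac1N\sum_{\mathbf k}\int dE\,G(\mathbf k,E)\Big[A(\mathbf k,E)-\frac{A_K(\mathbf k,E)+A_K(-\mathbf k,E)}2\Big]\to0 .\tag{23}
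$$

The proof uses sum rules. With $\mathcal LO=[O,H]$ and $p\ge1$,

$$
\frac1N\sum_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}\int E^pA\,dE=\sum_\alpha\big\langle[\mathcal L^pc_{\mathbf x\alpha},c^\dagger_{\mathbf 0\alpha}]\big\rangle .\tag{24}
$$

From Eq. (1),

$$
\mathcal L\hat\phi_i=\frac1\lambda(h\hat\phi)_i+\Big(\hat\phi_i^\dagger\hat\phi_i-1+\frac1{2\nu}\Big)\hat\phi_i,\qquad [\hat\phi_i,\hat\phi_j^\dagger]=\frac{\delta_{ij}}\nu .
$$

Let $\mathcal L_0$ be the derivative along the classical vector field with components $V_i=(h\phi)_i/\lambda+(|\phi_i|^2-1)\phi_i$ for $\phi_i$ and $-\bar V_i$ for $\bar\phi_i$. The commutator in Eq. (24) is a polynomial in finitely many amplitudes. Up to polynomials with coefficients $O(1/\nu)$, it equals $\partial(\mathcal L_0^p\phi_{\mathbf x\alpha})/\partial\phi_{\mathbf 0\alpha}$.

At a coloring the vector field vanishes and its Jacobian is $B_\psi$. The derivative above is then the corresponding matrix element of $[B_\psi^p]_{11}$, which does not depend on the global phase. By Sec. IV, the right side of Eq. (24) converges to the average of these matrix elements over $\psi_K$ and $\bar\psi_K$.

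All moments of the positive measure $EA$ therefore converge to those of a compactly supported measure. Such a measure is determined by its moments, so the convergence holds against every bounded continuous function. Taking this function to be $G/E$ proves Eq. (23).

We next take the flat band limit. With $R_\pm=R(\mathbf K\pm\mathbf q)$, block inversion gives, for $\mathbf q\ne\pm\mathbf K$,

$$
\operatorname{tr}\big[(B(\mathbf q)-i\omega)^{-1}\big]_{11}=\frac{\operatorname{tr}\big[(1-sR_+\bar R_-)^{-1}R_+\big]}{1-i\omega}\ \xrightarrow{\ \lambda\to0\ }\ \frac{1+i\omega}{D(\mathbf q)^2+\omega^2}.\tag{25}
$$

The Stieltjes transform of $EA_K$ at $z=i\omega$ is $3+z$ times the left side. Its limit is

$$
2+\frac{(1+D)/2}{D-z}+\frac{(1-D)/2}{-D-z}.
$$

Convergence of these transforms implies convergence of the positive measures against continuous functions of compact support. At $\omega=1$, Eq. (25) is bounded uniformly in $\mathbf q$ and $\lambda$, so we may also average over $\mathbf q$.

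We conclude that, *for every continuous $G$ with compact support away from $E=0$,*

$$
\lim_{\lambda\to0}\ \lim_{\nu,L\to\infty}\frac1N\sum_{\mathbf k}\int GA\,dE=\frac12\sum_\pm\int_{\mathbf q}\Big[\frac{1+D}{2D}\,G(\pm\mathbf K+\mathbf q,D)-\frac{1-D}{2D}\,G(\pm\mathbf K+\mathbf q,-D)\Big],\tag{26}
$$

where $D=D(\mathbf q)$.

Equation (26) contains both relations of Refs. [2,3] as properties of the exact ground state. In physical units the excitation energy is $U\nu D(\mathbf q)$. The particles whose removal creates such an excitation number $(1-D)/2D$ per mode. The full momentum distribution is the total weight of the second term in Eq. (22), so the geometric depletion is also a lower bound on it in this limit.

The speed of sound of the limiting spectrum (23) can be found at finite $\lambda$. Continue $i\omega\to E$ in Eq. (25). A small frequency $E$ occurs when $1-E^2$ is an eigenvalue of the product of the two $R$ matrices, now taken at $\zeta=\lambda(1\mp E)$.

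Each factor equals one on its flat band vector. On the orthogonal complement it tends to $r=\lambda/(3+\lambda)$ as $\mathbf q,E\to0$. The two flat band vectors make an angle $\vartheta$ with $\sin\vartheta=D$. The eigenvalue near one is analytic in these data, even in $\vartheta$, and equal to one at $\vartheta=0$. Its leading variation can thus be computed with both complements set equal to $r$.

In the plane of the two vectors, the product then has determinant $r^2$ and trace $1+r^2-(1-r)^2D^2$. This gives $E^2/D^2\to(1-r)/(1+r)$. Equations (2) and (3) give $D^2\simeq4g|\mathbf q|^2$ with quantum metric $g=1/24$. In physical units,

$$
c_s=\frac{2U\nu\sqrt g}{\sqrt{1+2U\nu/3t}} .\tag{27}
$$

For $U\nu\ll t$ this is the formula of Ref. [2], with $n_0=3\nu$. The same interband factor appears in the Bogoliubov superfluid weight of Ref. [6].

## VI. Conclusion

We have shown that quantum geometry selects the condensate of the kagome flat band as well as governing its excitations. Among all mean-field ground states, the Dirac-point states have the smallest total quantum distance. Every other coloring pays an energy proportional to the length of its domain walls. This proves, at weak coupling, the selection proposed in Ref. [9]. It also turns the Bogoliubov predictions of Refs. [2,3] into statements about the exact large-filling ground state in an arbitrarily large volume.

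The results have three limitations. First, the constants $\gamma$, $\lambda_0$ and $L_0$ are not evaluated, and the selection at large $U\nu/t$ remains unproved. Second, Eq. (18) gives coherence at every fixed distance as $\nu\to\infty$, which is weaker than infinite-range order at a fixed filling. Likewise, the limit $\mathbf q\to0$ in Eq. (27) is taken after $\nu\to\infty$. Third, Eq. (26) does not exclude additional depletion at frequencies that vanish in the limit, such as rare domain walls could produce.

## Appendix A: Dependence on the number of wall sites

*Proof of Eq. (11).* Let $h_\psi=\bar\psi h\psi$ and $R_\psi=\zeta(h_\psi+\zeta)^{-1}$. Conjugation by $\psi$ shows that $e^{-F_\psi}=\det(1-sR_\psi\bar R_\psi)$. The hopping elements of $h_\psi$ equal those of $h_{\psi_K}$ on $+$ triangles and those of its transpose on $-$ triangles.

Delete the rows and columns of the wall sites of $\psi$ from both $h_\psi$ and $h_{\psi_K}$. The remaining sites split into those with two $+$ triangles and those with two $-$ triangles. No bond joins the two sets. The truncated matrices agree on the first set and are transposes of each other on the second. For any matrix $M$,

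$$
\det(1-sM^T\bar M^T)=\det(1-sM\bar M),
$$

so the two truncated determinants are equal.

By the block inversion formula, the deletion changes $R_\psi$ by a matrix of rank at most $N_w$, if the truncated matrix is padded with zeros. It therefore changes $R_\psi\bar R_\psi$ by a matrix of rank at most $2N_w$. If two contractions $M$ and $M'$ differ by rank $n$, then

$$
\left|\frac{\det(1-sM)}{\det(1-sM')}\right|=\big|\det[1+s(1-sM')^{-1}(M'-M)]\big|\le\Big(\frac{1+|s|}{1-|s|}\Big)^n,
$$

and the same holds with $M$ and $M'$ exchanged. Using this for both $\psi$ and $\psi_K$ proves the first bound in Eq. (11). The second follows by taking Fourier coefficients of $\operatorname{Re}\delta F$ on the circle $|s|=r$.

*Decay of the kernel.* The Bloch matrix of $h$ satisfies $h^3-6h^2+\Lambda h=0$. Hence

$$
R(\mathbf k)=\frac{\Lambda P(\mathbf k)+\zeta[6+\zeta-h(\mathbf k)]}{\Lambda+6\zeta+\zeta^2}.
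$$

By Eq. (2), $\Lambda P$ is smooth and is $O(|\mathbf k|^2)$. The denominator is the product of $\zeta+3\pm\sqrt{9-\Lambda}$. For $\operatorname{Re}\zeta\ge0$ and $|\zeta|\le1$, its modulus is at least $c(|\mathbf k|^2+|\zeta|)$ in the first Brillouin zone. The derivatives of $R$ of order $n$ are therefore bounded by $C_n|\mathbf k|^{-n}$.

Split $R(\mathbf k)$ smoothly into shells $|\mathbf k|\sim2^{-j}\gtrsim1/L$. Three summations by parts bound the kernel of one shell at distance $x$ by $C\,2^{-2j}(1+2^{-j}x)^{-3}$. The term $\mathbf k=0$ is $O(1/N)$. Summing the shells gives

$$
|R_{ii'}|\le\frac{C}{[1+\operatorname{dist}(i,i')]^2},\tag{A1}
$$

uniformly in $L$ and $\zeta$. The same bound holds for $P$ on the infinite lattice and for $P'$ on the rectangular tori of Sec. III B. By dominated convergence, each fixed matrix element tends to that of the infinite-lattice $P$ as the torus grows and $\zeta\to0$.

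*Proof of Eq. (12).* The trace of $(R\chi\bar R\bar\chi)^m$ is a sum over closed loops $(i_1,\dots,i_{2m})$. Each term is a weight $R_{i_1i_2}\bar R_{i_2i_3}\cdots\bar R_{i_{2m}i_1}$ times the factor $\Theta=\bar\chi_{i_1}\chi_{i_2}\cdots\chi_{i_{2m}}$. Reversing a loop preserves its weight and conjugates $\Theta$, so we may replace $\Theta$ by its real part.

Consider the loops whose longest step has length in $[\ell,2\ell)$, with $\ell\ge1$, counted modulo translations. Bound the longest step by Eq. (A1) and sum freely over the other steps. The total absolute weight of these loops is at most $C_m\ell^{-2}(\ln2\ell)^{2m-1}$. This is summable over dyadic $\ell$. For every periodic $\chi$, the traces per unit cell therefore converge to $t_m(\chi)$.

Now let $\chi=\psi^2$. Cover the sites of a loop by a connected chain of at most $C_m\ell$ triangles. If the chain contains no wall site, then $\psi$ equals a constant phase times $\psi_K$ or $\bar\psi_K$ along it. In that case $\operatorname{Re}\Theta$ has the same value as for $\psi_K$. At most $C_m\ell N_w$ translates of the chain contain a wall site.

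Loops with a step longer than $\ell_0$ thus contribute at most $C_mN_w\ell_0^{-1/2}$ to $\delta T_m$, and likewise to $N\delta t_m$. The other loops fall into finitely many translation classes, which are the same on a large torus and on the plane. Their weights converge, and each class has at most $C_m\ell_0N_w$ contributing translates. Taking the limit in $L$ and $\zeta$, and then $\ell_0\to\infty$, proves Eq. (12).

## Appendix B: Positivity of the wall tension

Here we prove Eq. (16). Let $\|\chi\|^2$ be the sum of $|\chi_i|^2$ per unit cell, and define

$$
Q(\chi)=J\|\chi\|^2-t_1(\chi),\qquad J=\frac13t_1(\psi_K^2)=\frac13\int_{\mathbf q}\beta(\mathbf q)^2 .
$$

Then $Q(\psi^2)=-\delta t_1$. The form $t_1$ has the real, summable kernel $P_{ii'}^2$. Thus $Q$ is diagonal in momentum and has a continuous Bloch matrix. A periodic flat band function is the sum of a zero-momentum part and of plane waves $\nabla e^{i\mathbf k\cdot\mathbf x}$. We treat these in turn.

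*Zero momentum.* Let $y_0,y_+,y_-\ge0$ be the values of $9-\Lambda$ at $\mathbf q$, $\mathbf q+\mathbf K$ and $\mathbf q-\mathbf K$. They sum to 9. Equation (2) gives

$$
\beta(\mathbf q)^2=\frac{y_0^2}{(y_0+y_+)(y_0+y_-)} .
$$

The shift $\mathbf q\to\mathbf q+\mathbf K$ permutes the three values cyclically. Averaging over the shifts and using the inequality of arithmetic and geometric means,

$$
J=\frac19\int_{\mathbf q}\Big[1-\frac{2y_0y_+y_-}{(y_0+y_+)(y_0+y_-)(y_++y_-)}\Big]>\frac1{12}.\tag{B1}
$$

A zero-momentum flat band function consists of three numbers $\chi_\alpha$ with zero sum. For it, $t_1=\int_{\mathbf q}|\sum_\alpha\chi_\alpha u_\alpha^2|^2$. By the symmetry between the sublattices,

$$
t_1(\chi)=\frac{\|\chi\|^2}2\int_{\mathbf q}\Big(\sum_\alpha u_\alpha^4-\frac13\Big).
$$

The $|u_\alpha|$ are the moduli of three complex numbers with zero sum, so they are the sides of a triangle. Heron's formula gives $2\sum_\alpha u_\alpha^4\le(\sum_\alpha u_\alpha^2)^2=1$. Hence, at zero momentum,

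$$
Q(\chi)\ge\big(J-\tfrac1{12}\big)\|\chi\|^2.\tag{B2}
$$

*Plane waves.* Write $\mathbf k=(2\theta,2\kappa/\sqrt3)$, so that $k_1=2\theta$ and $k_{2,3}=-\theta\pm\kappa$. Define

$$
W(\theta,\kappa)=Q(\nabla e^{i\mathbf k\cdot\mathbf x}),\qquad w(\theta)=W(\theta,0).
$$

The function $w$ is continuous and $2\pi$-periodic. It vanishes at $\theta=0$. It also vanishes at $\theta=\pm2\pi/3$, where the plane wave is proportional to $\psi_K$ or to $\bar\psi_K=\psi_K^2$. It is positive for small $\theta\ne0$, by Eq. (B2) and continuity, because $\sum_\alpha u_\alpha(\mathbf k)\to0$ as $\mathbf k\to0$.

Expanding Eq. (14) to second order in $\chi$ gives $t_1(\chi)\le\langle t_1(\chi^S)\rangle_S$. Since $\langle\|\chi^S\|^2\rangle_S=\|\chi\|^2$, we have $Q(\chi)\ge\langle Q(\chi^S)\rangle_S$.

Label the horizontal lines by $n$ and call the horizontal coordinate $x$. Reflecting the plane wave from the strip between $n=0$ and $n=1$ gives the gradient of

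$$
e^{2i\theta x}\Big[\frac{1+e^{i\kappa}}2+\frac{1-e^{i\kappa}}2(-1)^n\Big].
$$

The other strips give the same function up to a translation and a phase. On the lattice, $(-1)^n=e^{2\pi ix}$. Therefore

$$
W(\theta,\kappa)\ge\cos^2\frac\kappa2\;w(\theta)+\sin^2\frac\kappa2\;w(\theta+\pi),\tag{B3}
$$

first for commensurate momenta and then for all momenta by continuity.

The function $W$ is invariant under rotation of $\mathbf k$ by $2\pi/3$ and under $\mathbf k\to-\mathbf k$, hence under rotation by $\pi/3$. This gives $w(2\theta)=W(\theta,3\theta)$, and Eq. (B3) becomes

$$
w(2\theta)\ge\cos^2\frac{3\theta}2\;w(\theta)+\cos^2\frac{3(\theta+\pi)}2\;w(\theta+\pi).
$$

The right side is the transfer operator of the stretched Haar filter known from wavelet theory [20]. Iterating $n$ times, for $\sin(3\theta/2)\ne0$,

$$
w(\theta)\ge\sum_{2^n\theta'=\theta\ (\mathrm{mod}\ 2\pi)}\frac{\sin^2(3\theta/2)}{4^n\sin^2(3\theta'/2)}\;w(\theta').\tag{B4}
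$$

The weights in this sum add up to one. The points with $|\sin(3\theta'/2)|>\epsilon$ carry total weight at most $2^{-n}\epsilon^{-2}$. The other points lie close to $0$ or $\pm2\pi/3$, where $w$ vanishes. Letting $n\to\infty$ and then $\epsilon\to0$ shows that $w\ge0$.

Next choose an interval on which $w$ is bounded below by a positive number. Fix $n$ so large that, for every $\theta$, this interval contains one of the points $\theta'$. Keeping only that term in Eq. (B4) gives $w(\theta)\ge c\sin^2(3\theta/2)$. By Eq. (B3),

$$
W\ge\frac c2(1-\cos\kappa\cos3\theta)=\frac c8\Big(|e^{ik_1}-e^{ik_2}|^2+|e^{ik_1}-e^{ik_3}|^2\Big).
$$

Averaging over the three rotations, we obtain

$$
W\ge\frac c{12}\sum_{\alpha<\alpha'}|e^{ik_\alpha}-e^{ik_{\alpha'}}|^2.\tag{B5}
$$

*Counting wall sites.* For a directed edge $i$, let $i'$ and $i''$ be the edges that follow it in its two triangles. Let $Q_w(\chi)$ be the sum of $|\chi_{i'}-\chi_{i''}|^2$ per unit cell. This is a bounded, translation-invariant form. On a plane wave it equals the sum in Eq. (B5).

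Equations (B1), (B2) and (B5) thus imply $Q\ge cQ_w$ on all periodic flat band functions. The square of a coloring is such a function. For $\chi=\psi^2$, the term $|\chi_{i'}-\chi_{i''}|^2$ is 3 if $i$ is a wall site and 0 otherwise. Hence $-\delta t_1=Q(\psi^2)\ge3c\rho$, which is Eq. (16).

## Appendix C: Large-filling limit of the ground state

The Hamiltonian conserves the particle number, and its energy grows without bound with that number. The ground states therefore span a finite-dimensional space with bounded particle number, and all expectation values below exist. Constants here and in Appendix D may depend on $\lambda$, and we take $\nu\ge1$.

The coherent state with amplitudes $\sqrt\nu\,\psi_K$ has energy $3N/2$. All terms in Eq. (1) are non-negative, so translation invariance gives

$$
\langle\xi_i^2\rangle\le C,\qquad\langle b_\triangle^\dagger b_\triangle\rangle\le C.\tag{C1}
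$$

In particular, $\langle X_a^2\rangle\le C$ and $\langle n_i\rangle=\nu+O(\sqrt\nu)$.

A ground state satisfies $\langle O^\dagger[H,O]\rangle\ge0$ for every $O$. For $O=c_i^p$ this reads

$$
\big\langle c_i^{\dagger p}c_i^p\,(n_i-\nu-p/2)\big\rangle\le-\frac\nu\lambda\big\langle c_i^{\dagger p}c_i^{p-1}(hc)_i\big\rangle\le\frac{6\nu}\lambda\max_j\langle n_j^p\rangle .
$$

The last step uses $\sum_j|h_{ij}|=6$ and the inequalities of Cauchy-Schwarz and Hölder. Induction on $p$ gives $\langle n_i^p\rangle\le C_p\nu^p$, uniformly in $L$.

The moments of the Husimi distribution of $\hat\phi$ are the antinormally ordered expectation values. They are therefore bounded, and other orderings differ from them by $O(1/\nu)$. A diagonal subsequence converges on every finite set of sites, together with all moments, to a translation-invariant measure $\mathbb P$. This measure lives on the torus if $L$ is fixed and on the infinite lattice otherwise.

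Dividing Eq. (C1) by $\nu$ shows that $(|\phi_i|^2-1)^2$ and $|\sum_{i\in\triangle}\phi_i|^2$ have zero mean under $\mathbb P$. Thus $\mathbb P$ is supported on colorings.

## Appendix D: Bounds on the ground state energy

*Proof of Eq. (20).* For a smooth, compactly supported function $f$ of finitely many amplitudes, define the operator

$$
\hat f=\int f(\phi)\,|\sqrt\nu\phi\rangle\langle\sqrt\nu\phi|\,\prod_i\frac{\nu\,d^2\phi_i}{\pi},
$$

where $|\sqrt\nu\phi\rangle$ is a coherent state of these modes. Its norm is at most $\sup\|f\|$, also for matrix-valued $f$. Its expectation value is the Husimi average of $f$.

Covariance under displacements and phase rotations gives

$$
[c_i,\hat f]=\nu^{-1/2}\,\widehat{\partial_{\bar\phi_i}f},\qquad [n_i,\hat f]=\widehat{\bar\phi_i\partial_{\bar\phi_i}f}-\widehat{\phi_i\partial_{\phi_i}f}.
$$

Hence $\|[X_a,\hat f]\|=O(\nu^{-1/2})$. We also have $\hat\phi_i\hat f=\widehat{\phi_if}$ and $\hat f\hat\phi_i^\dagger=\widehat{\bar\phi_if}$.

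Choose $M(\phi)=\eta(\phi)\tanh[\Omega_T(\phi)/\epsilon]^T$. Here $0\le\eta\le1$ is a smooth cutoff of compact support that equals one when all $|\phi_i|\le1$. The matrix $M$ is antisymmetric and has norm at most one. With all indices in $T$,

$$
\sum_a\langle X_a^2\rangle\ge\Big|\sum_{ab}\langle X_a\hat M_{ab}X_b\rangle\Big|=\Big|\frac12\sum_{ab}\langle\hat M_{ab}\,\Omega_{ab}(\hat\phi)\rangle+\sum_{ab}\langle[X_a,\hat M_{ab}]X_b\rangle\Big| .
$$

The last sum is $O(\nu^{-1/2})$ by Eq. (C1). The first term converges to $\frac12\int\operatorname{Tr}[\Omega_T\tanh(\Omega_T/\epsilon)]\,d\mathbb P$. Letting $\epsilon\to0$ proves Eq. (20).

*Upper bound.* Put $c=\sqrt\nu\,\psi_K+d$ and take the Gaussian ground state of $H_{\psi_K}+\epsilon\sum_id_i^\dagger d_i$. Call its energy $E^\epsilon$. Comparison with the $d$ vacuum gives $E^\epsilon\le3N/2$.

The densities $\langle d_i^\dagger d_i\rangle$ in this state are the same in every unit cell, so they are at most $3/(2\epsilon)$. Wick's theorem then bounds $\langle(d_i^\dagger d_i)^2\rangle$ uniformly in $L$. We have exactly

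$$
b_\triangle=\sum_{i\in\triangle}d_i,\qquad \xi_i=\bar\psi_{K,i}d_i+\psi_{K,i}d_i^\dagger+\frac{d_i^\dagger d_i}{\sqrt\nu}.
$$

It follows that $E_0/N\le E^\epsilon/N+C_\epsilon\nu^{-1/2}$.

The eigenvalues of the $6\times6$ Bogoliubov matrix are uniformly continuous in $\mathbf q$ and in $\epsilon\in[0,1]$. Hence $E^\epsilon/N\to E(\psi_K)/N$ as $\epsilon\to0$, uniformly in $L$. This proves $\limsup[E_0-E(\psi_K)]/N\le0$.
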